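# Uniform long-time asymptotics for the Boussinesq equation across all transition zones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlier and Lenells proved soliton resolution for the Boussinesq equation away from the five rays $x/t=0,\pm1/\sqrt3,\pm1$. Under their hypotheses, with solitons and breathers allowed, we prove one asymptotic formula that is uniform in a cone containing all five rays. Away from the fronts $x=\pm t$ we also compute the term of order $1/t$. This reduces their error $O(t^{-1}\log t)$ to $O(t^{-3/2+\gamma})$ for every $\gamma>0$.

## 1. Introduction

Consider
$$u_{tt}=u_{xx}+(u^2)_{xx}+u_{xxxx}$$
with real Schwartz data $u(\cdot,0)=u_0$, $u_t(\cdot,0)=u_1$, where $\int u_1=0$. Throughout we assume hypotheses (i)–(iii) of [4, §2.3]:

1. There are finitely many solitons, all non-singular.
2. The scattering matrices behave generically at $k=\pm1$.
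3. There are no unstable modes: $r_1=0$ on $[0,i]$.

Write $\zeta=x/t$. The best previous results known to me are those of Charlier and Lenells.

- On compact subsets of $1/\sqrt3<\zeta<1$, $u$ is a sum of two waves of size $t^{-1/2}$, with error $O(t^{-1}\log t)$ [4]. Without solitons, the same holds on compact subsets of $0<\zeta<1/\sqrt3$ [5].
- On compact subsets of $\zeta>1$, $u$ is a sum of solitons and radiation, with the same error [3]. For large $\zeta$ see [6] and [3, §1.1].
- Without solitons, $u$ has Painlevé asymptotics of size $t^{-2/3}$ for $|x-t|\le Ct^{1/3}$ [1].

Soliton resolution in the zones around $\zeta=0,\pm1/\sqrt3,\pm1$ is left open in [3, §1.1]. Theorem 1 below settles all five zones. It also extends and sharpens the main theorem of [4].

The fronts $\zeta=\pm1$ are the hard case, because several transition layers are expected there [1]. We avoid constructing parametrices for these layers. Instead we recast the Riemann–Hilbert (RH) problem as a scalar problem whose jump is a positive operator. The resulting energy estimate is uniform in $(x,t)$ and lets us cut out the degenerate points.

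Several tools are borrowed. Scalar nonlocal problems appear in [7, 8]. The use of positivity follows [9, 10], and that of $\bar\partial$-extensions follows [11]. The parabolic cylinder model comes from [12, 13], and the idea of letting its parameters vary comes from [14].

## 2. The result

### 2.1 Quoted facts

Put $\omega=e^{2\pi i/3}$, $k=e^{i\theta}$, $p(k)=k+1/k$, and
$$p_j=p(\omega^jk)=2\cos(\theta+2\pi j/3),\qquad \varphi(p)=\frac{2px+p^2t}{4\sqrt3},\qquad \varphi_j=\varphi(p_j).$$
Primes denote $\theta$-derivatives. The $p_j$ are the roots of $p^3-3p=2\cos3\theta$.

As $\theta$ runs over $\Theta=(\pi/3,2\pi/3)$, the branches $p_1,p_3,p_2$ run over $(-2,-1)$, $(-1,1)$, $(1,2)$. The signs $o_j=\operatorname{sgn}p_j'$ are $o_1=o_2=1$ and $o_3=-1$. Let $I=[-2,2]$.

We use the following facts from [1, 2]; see also [4, §§2–4]. No earlier asymptotic result is used in the proofs.

**(F1)** The reflection coefficient $r_1$ is smooth on the unit circle and on $(0,i]\cup(-i\infty,-i]$. Its Taylor series at $\pm i$ along the circle and along the ray agree, and it decays rapidly with all derivatives. Moreover,
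$$r_2(k)=\tilde r(k)\overline{r_1(1/\bar k)},\qquad \tilde r(k)=\frac{\omega^2-k^2}{1-\omega^2k^2},$$
and on the circle
$$r_1(\omega^2/k)+r_2(\omega k)+r_1(\omega^2k)r_2(1/k)=0.\tag{2.1}$$

**(F2)** We have $r_1=\mathsf s_{12}/\mathsf s_{11}$ and $r_2=\mathsf s^A_{12}/\mathsf s^A_{11}$. On the circle minus the sixth roots of unity, the scattering matrices satisfy $\mathsf s^A=(\mathsf s^{-1})^T$ and $\mathsf s^A_{11}=\overline{\mathsf s_{11}}\neq0$, and $k\mapsto\omega/k$ interchanges the indices 2 and 3. By (ii), $\mathsf s_{11}$ has simple poles at $\pm1$. Consequently
$$f(k):=1+(r_1r_2)(k)+(r_1r_2)(\omega/k)=|\mathsf s_{11}(k)|^{-2}=f(\omega/k),$$
and $f$ has zeros of order exactly two at $\pm1$.

**(F3)** By its symmetries, the solution of the vector RH problem has the form $(m(p_1),m(p_2),m(p_3))$ for a scalar function $m$. This function is sectionally meromorphic and bounded away from its poles, and
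$$m=1+m_1/p+o(1/p),\qquad u=-i\sqrt3\,\partial_xm_1 .$$

In the fundamental sector $\pi/3\le\arg k\le2\pi/3$, the row vector $\mathbf n=(m(p_j)e^{i\varphi_j})_j$ has the following jumps $\mathbf n_+=\mathbf n_-v$. On $(0,i)$ and $(i,i\infty)$, oriented upward, $v$ is $\mathbb 1+r_1(1/k)E_{21}$ and $\mathbb 1-r_2(1/k)E_{12}$ respectively. On the clockwise arc $\theta<\pi/2$,
$$v=\begin{pmatrix}1+(r_1r_2)(\omega^2k)&r_2(\frac1k)-r_2(\omega k)r_2(\omega^2k)&-r_2(\omega^2k)\\ r_1(\frac1k)-r_1(\omega k)r_1(\omega^2k)&f(\omega k)&r_1(\omega k)\\-r_1(\omega^2k)&r_2(\omega k)&1\end{pmatrix}.$$
On the counterclockwise arc $\theta>\pi/2$,
$$v=\begin{pmatrix}1&-r_1(k)&r_2(\omega^2k)\\-r_2(k)&1+(r_1r_2)(k)&r_2(\frac{\omega^2}k)-r_2(k)r_2(\omega^2k)\\ r_1(\omega^2k)&r_1(\frac{\omega^2}k)-r_1(k)r_1(\omega^2k)&f(\omega^2k)\end{pmatrix}.$$

**(F4)** The poles of $m$ are simple and satisfy $\operatorname{Res}_qm=C_qe^{i(\varphi(\hat q)-\varphi(q))}m(\hat q)$ with constants $C_q\ne0$.

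- A soliton $k_0\in(-1,0)\cup(1,\infty)$ gives the pair $(q,\hat q)=(p(\omega^2k_0),p(\omega k_0))$.
- A breather $k_0$ lies in $\{|k|>1,\ 0<\arg k<\frac\pi6\}\cup\{|k|<1,\ \pi<\arg k<\frac{7\pi}6\}$. It gives the pairs $(p(k_0),p(\omega k_0))$ and $(p(\omega^2\bar k_0),p(\bar k_0))$.

All these points are distinct and non-real, and $\operatorname{Im}(\hat q-q)>0$. Writing $-q-\hat q=2\cos(a+iy)$, one computes
$$|e^{i(\varphi(\hat q)-\varphi(q))}|=e^{-t(\zeta-\zeta_q)\operatorname{Im}(\hat q-q)/(2\sqrt3)},\qquad \zeta_q=\frac{\cosh y\,\cos2a}{\cos a}.\tag{2.2}$$
The velocity $\zeta_q$ exceeds $1$ if $\operatorname{Re}k_0>0$, and is less than $-1$ otherwise.

### 2.2 The asymptotic waves

Let $\mathcal P(p)=\prod_{\zeta_q>1}(p-q)/(p-\hat q)$, which is unimodular on $\mathbb R$. Put $W_{jl}=W^0_{jl}\,\mathcal P(p_l)/\mathcal P(p_j)$, where for $\theta<\pi/2$ and $\theta>\pi/2$ respectively
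$$W^0=\begin{pmatrix}1&r_2(\frac1k)&r_2(\omega^2k)\\ r_1(\frac1k)&1+(r_1r_2)(\frac1k)&-r_1(\omega k)\\-r_1(\omega^2k)&r_2(\omega k)&1\end{pmatrix},\qquad 
W^0=\begin{pmatrix}1+(r_1r_2)(k)&r_1(k)&-r_1(\frac\omega k)\\ r_2(k)&1&r_2(\frac{\omega^2}k)\\ r_2(\frac\omega k)&-r_1(\frac{\omega^2}k)&1\end{pmatrix}.$$
Write $W[S]$ for principal minors, with $W[\emptyset]=1$. They are positive by Lemma 2 below. Define
$$S_j=\Big\{l\ne j:\frac{\varphi_j'-\varphi_l'}{p_l'}>0\Big\},\qquad d(p_j)=\frac{W[S_j\cup\{j\}]}{W[S_j]},\qquad \mathcal H(p)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_I\frac{\log d(q)}{q-p}\,dq .$$

A *stationary point* is a point $\theta_a\in\Theta$ at which $\varphi_j'=\varphi_l'$ for some $j\ne l$. If $n$ is the third index, then
$$\varphi_j'-\varphi_l'=\pm\tfrac t2\,(p_n^2-\zeta p_n-2).\tag{2.3}$$
So there are two stationary points if $|\zeta|<1$, one if $|\zeta|>1$, and none if $|\zeta|=1$.

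Given $\theta_a$, order $j,l$ so that $\Phi=\varphi_j-\varphi_l$ has $\Phi''(\theta_a)>0$. Let $\hat W$ be the $\{j,l\}$ block of $W$ if $n\notin S_j$, and the Schur complement of $W_{nn}$ otherwise. Evaluating at $\theta_a$, set
$$\nu=-\frac1{2\pi}\log\frac{\det\hat W}{\hat W_{jj}\hat W_{ll}}\ge0,\qquad \kappa=o_jo_l\nu,\qquad q_a^+=p_j,\quad q_a^-=p_l,\quad \xi_a=q_a^+-q_a^-,$$
$$c_a=\big(\nu|p_j'p_l'|/\Phi''\big)^{1/2}e^{i\alpha_a},$$
$$\alpha_a=\Phi-\frac\pi4+\arg\hat W_{jl}+\arg\Gamma(1+i\kappa)+\lim_{\theta\to\theta_a}\Big[\mathcal H(p_j)-\mathcal H(p_l)-\kappa\log\big(\Phi''(\theta_a)(\theta-\theta_a)^2\big)\Big].$$
If $\theta_a=\pi/2$, either one-sided value of $W$ may be used. Note that $t^{1/2}|c_a|$ depends only on $\zeta$.

Finally, put
$$U_1=\sum_a\xi_a\operatorname{Re}c_a,$$
$$U_2=\sum_a\Big(2\operatorname{Re}(c_a^2)+\frac{\xi_a^2|c_a|^2}{2(\zeta^2-1)}\Big)+\frac{(\xi_1+\xi_2)^2\operatorname{Re}(c_1c_2)}{(q_1^+-q_2^-)(q_2^+-q_1^-)}+\frac{(\xi_1-\xi_2)^2\operatorname{Re}(c_1\bar c_2)}{(q_1^+-q_2^+)(q_1^--q_2^-)} .$$
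The last two terms are omitted when $|\zeta|>1$.

**Theorem 1.** *Assume (i)–(iii). Let $\gamma>0$, and let $V>1$ be smaller than every $|\zeta_q|$. As $t\to\infty$:*

*(a) Uniformly for $|x|\le Vt$,*
$$u=U_1+O\Big(t^{-1+\gamma}\big(|1-\zeta^2|+t^{-2/3}\big)^{-1/2}\Big).$$
*In particular, $u=U_1+O(t^{-2/3+\gamma})$ and $u=O(t^{-1/2})$ in the whole cone.*

*(b) Uniformly for $\zeta$ in compact subsets of $[-V,V]\setminus\{\pm1\}$,*
$$u=U_1+U_2+O(t^{-3/2+\gamma}).$$
*In particular, $u=U_1+O(1/t)$ there.*

The region $|x|\ge Vt$ contains no transition zone. Thus (a) removes all the exceptions from the soliton resolution result of [3].

**Sharpness.** On a compact $\zeta$-interval avoiding $\pm1$, the oscillating terms of $tU_2$ tend weakly to zero, while the mean term is nonzero wherever some $\nu\neq0$. So the bound $O(1/t)$ is then optimal. For $0\le x-t\le t^{1/3}$, (5.5) below gives $U_1=o(t^{-2/3})$. By the Painlevé asymptotics of [1], the exponent $2/3$ therefore cannot be increased. We do not determine the profile of this lower-order part of the front.

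## 3. A positive scalar problem

Let $\sigma(\theta)$ be the distance from $\operatorname{Re}\theta$ to $\partial\Theta$. At each endpoint of $\Theta$, two *colliding* branches tend to a common point $\pm1$. The remaining *edge* branch, with index $\star$, tends to $\mp2$ and has $|p_\star'|\asymp\sigma$.

Put $w(p)=(p^2-1)/k^2$, where $p=p(k)$ and $|k|>1$. This function is bounded, analytic and nonzero off $I$, with $w(\infty)=1$. On $I$ we have $|w|=|p^2-1|$. Define an operator on $L^2(I,dp)$ by
$$(\mathbf WF)(p_l)=\sum_jF(p_j)\,e^{i(\varphi_j-\varphi_l)}\,W_{jl}.$$
From now on, $F_\pm$ denote boundary values on $I$ from above and below.

**Lemma 2.**

(a) $(m\mathcal P)_-=\mathbf W(m\mathcal P)_+$, and the matrix $(W_{jl}|p_l'|)$ is Hermitian positive definite.

(b) Near an endpoint, $W_{jj}\asymp1$ and the minor of the colliding pair is $\asymp\sigma^2$. Also $W[S\cup\{\star\}]/W[S]=1+O(\sigma)$ whenever $\star\notin S$.

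(c) $\mathbf W$ is self-adjoint and $|w|^2\lesssim\mathbf W\lesssim1$. Multiplication by $p$ is bounded in both norms $\|F\|_\pm=\langle\mathbf W^{\pm1}F,F\rangle^{1/2}$. These bounds are uniform in $(x,t)$.

*Proof.* (a) The boundary values on the arc from inside and outside are
$$(m_+(p_1),m_+(p_2),m_-(p_3))\quad\text{and}\quad(m_-(p_1),m_-(p_2),m_+(p_3)).$$
Solving the jump relation for the three values of $m_-$ and using (2.1) gives $W^0$. Hermitian symmetry follows from (F1), since
$$\tilde r(k)=p_2'/p_1',\quad \tilde r(\omega k)=p_3'/p_2',\quad \tilde r(\omega^2k)=p_1'/p_3',\quad \tilde r(1/k)=1/\tilde r(k).$$
The leading minors are $W_{11}\ge1$, $W[\{1,2\}]=1$ and, by (2.1), $\det W=f(\omega^2k)>0$.

(b) The diagonal entries are bounded and at least 1, with $W_{\star\star}=1$. Near $2\pi/3$ the colliding minor is $f(k)=f(e^{i\sigma})$, and $\det W=f(e^{-i\sigma})$. Near $\pi/3$ these two quantities are $f(-e^{i\sigma})$ and $f(-e^{-i\sigma})$. By (F2) they are $\asymp\sigma^2$ and their ratio is $1+O(\sigma)$. The other sets $S$ follow because Schur complements decrease as $S$ grows.

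(c) A positive $3\times3$ matrix is at most three times its diagonal. By (b), $W_{jj}\lesssim1$ and $(W^{-1})_{jj}\lesssim|w(p_j)|^{-2}$, which gives the bounds on $\mathbf W$.

Near an endpoint with collision point $p_*$, we have $|p-p_*|\lesssim|w|$ on all three branches. Hence $\|pF\|_+\lesssim\|F\|_++\|wF\|_{L^2}\lesssim\|F\|_+$. The bound in $\|\cdot\|_-$ follows by duality. ∎

Next we remove the rays and the poles. Set $|F|_\circ=\sup_p\min(1,\operatorname{dist}(p,I))^2|F(p)|$.

**Lemma 3.** One can modify $W$ near $\pi/2$ so that it becomes smooth on $\overline\Theta$, without affecting its positivity, $d$, or $c_a$, in such a way that the following holds. For $|x|\le Vt$ there is a bounded continuous function $M$ on $\mathbb C\setminus I$ with
$$M=1+M_1/p+o(1/p),\qquad u=-i\sqrt3\,\partial_xM_1,\qquad M_-=\mathbf WM_+,\qquad\bar\partial M=\mathcal K_xM .$$
Here $\mathcal K_x$ is linear, and for every $N$
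$$|\mathcal K_xF|+|(\partial_x\mathcal K_x)F|\le C_Nt^{-N}|w|(1+|p|)^{-4}|F|_\circ .\tag{3.1}$$

*Proof.* Write $y=\operatorname{Im}\theta$. Since $\varphi_2-\varphi_1=t(\zeta-\cos\theta)\sin\theta$, on a narrow strip $\pi/2-\eta_0\le\operatorname{Re}\theta\le\pi/2$ we have
$$\operatorname{sgn}(y)\operatorname{Im}(\varphi_2-\varphi_1)\ge\tfrac t4|\sinh2y| .\tag{3.2}$$
Choose the strip so narrow that its images avoid all the points $q,\hat q$.

Let $h_0(\operatorname{Re}\theta)$ be a cutoff equal to 1 near the right side of the strip and to 0 near the left side. Take an almost analytic extension of $h_0r_1(1/k)$ from the real axis. Add to it $h_0$ times its discrepancy from $r_1(1/k)$ at $\pi/2+iy$; this discrepancy is flat at $y=0$ by (F1). We obtain a bounded function $\mathfrak r$ on $y\ge0$ that equals $h_0r_1(1/k)$ on the real axis and on the ray, with $\bar\partial\mathfrak r=O(\min(1,y)^N)$ for all $N$.

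Inside the strip, make the replacements
$$\mathbf n_1\mapsto\mathbf n_1+\mathfrak r\,\mathbf n_2\quad(y>0),\qquad \mathbf n_2\mapsto\mathbf n_2-\tilde r(1/k)\,\overline{\mathfrak r(\bar\theta)}\,\mathbf n_1\quad(y<0).$$
They remove the ray jumps. By (3.2), the $\bar\partial$-terms they create satisfy (3.1).

The matrix $W^0$ becomes
$$(\mathbb 1-h_0r_1(1/k)E_{21})\,W^0\,(\mathbb 1-h_0r_2(1/k)E_{12}).$$
This represents the same Hermitian form after a multiple of the first basis vector has been added to the second. Where $h_0=1$, (2.1) shows that it equals
$$\begin{pmatrix}1&0&r_2(\omega^2k)\\0&1&r_2(\omega^2/k)\\-r_1(\omega^2k)&-r_1(\omega^2/k)&1\end{pmatrix}.$$
By (2.1) again, this differs from the formula for $\theta>\pi/2$ by multiples of $r_1(k)$ and $r_2(k)$. These are flat at $k=i$ by (iii), so the new matrix is smooth.

On the real part of the strip we have $\varphi_2'>\varphi_1'$. Hence every set $S_j$ or $S_j\cup\{j\}$ that contains 2 also contains 1, and $d$ is unchanged. At a stationary point there, $\hat W$ is either the $\{1,3\}$ block or the Schur complement of $W_{11}$. Both are unchanged.

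Now multiply by $\mathcal P$. For $\zeta_q>1$ this moves the pole from $q$ to $\hat q$ and inverts the exponential in its residue condition. By (2.2), each residue is then $O(e^{-ct})$ times the value at the partner point. Subtract each polar part, multiplied by a fixed small bump function equal to 1 near the pole. The resulting $\bar\partial$-terms also satisfy (3.1), and $M_1-m_1$ is constant. ∎

Henceforth $W$ is the modified matrix.

## 4. The energy estimate

Let $\mathcal A$ be the space of functions analytic on $\mathbb C\setminus I$ and bounded near $I$. Write $G^*(p)=\overline{G(\bar p)}$, and define
$$\rho F=\mathbf WF_+-F_-,\qquad\{F,G\}=\frac1{2\pi i}\oint_{|p|=3}FG^*\,dp .$$
We call $\rho F$ the *residual* of $F$. Collapsing the contour onto $I$ and using self-adjointness gives
$$2\pi i\{F,G\}=\langle F_+,\rho G\rangle-\langle\rho F,G_+\rangle .\tag{4.1}$$

**Lemma 4.** If $F\in\mathcal A$ and $F(\infty)=0$, then $\|F_+\|_++\|F_-\|_-+|F|_\circ\lesssim\|\rho F\|_-$.

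*Proof.* Cauchy's theorem for $FF^*$ in the lower half-plane gives $\langle F_-,F_+\rangle=-\int_{\mathbb R\setminus I}|F|^2\le0$. Therefore
$$\|\rho F\|_-^2\ge\|F_+\|_+^2+\|F_-\|_-^2 .$$
The function $wF$ is the Cauchy integral of its jump, whose $L^2$ norm is $O(\|\rho F\|_-)$ by Lemma 2(c). Since $|w|\gtrsim\min(1,\operatorname{dist}(p,I))$, the bound on $|F|_\circ$ follows. ∎

Put $P_0(p)=(p^3-p)/2$. This polynomial vanishes at both collision points, and $P_0(p_j)-P_0(p_l)=p_j-p_l$.

**Proposition 5.** For large $t$ there is $\hat M\in\mathcal A$ with $\hat M(\infty)=1$ such that, uniformly for $|x|\le Vt$,
$$\|\rho\hat M\|_-=O(t^{-\infty}),\qquad u=-\tfrac12\{P_0\hat M,\hat M\}+O(t^{-\infty}).$$

*Proof.* Define
$$\mathcal T_xF=\frac{w(p)}\pi\iint\frac{(\mathcal K_xF)(q)}{w(q)(p-q)}\,dA(q),\qquad\hat M=M-\mathcal T_xM\in\mathcal A .$$
Lemma 2(c) gives $\|\rho(wg)\|_-\lesssim\sup|g|$, so $\|\rho\hat M\|_-\lesssim t^{-N}|M|_\circ$. Lemma 4 applied to $\hat M-w$ gives $|M|_\circ\lesssim1+t^{-N}|M|_\circ$. Hence $|M|_\circ$ and $\|\hat M_\pm\|_\pm$ are $O(1)$, and the first claim follows.

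For the second claim, enlarge $V$ slightly. Let a superscript $y$ denote evaluation at $x+y$, for small real $y$. Put
$$E=e^{iyp/(2\sqrt3)},\qquad G=E\hat M^y-\hat M .$$
Since $\mathbf W^y=E^{-1}\mathbf WE$, we have $\rho(EM^y)=0$. Thus (3.1) gives
$$\|\rho G\|_-\lesssim t^{-N}\big(|y|+|M^y-M|_\circ\big).$$
Lemma 2(c) gives $\|(E-1)\hat M^y_\pm\|_\pm\lesssim|y|$. Apply Lemma 4 to $\hat M^y-\hat M=G-(E-1)\hat M^y$ and absorb the small term. This yields $|M^y-M|_\circ+\|G_+\|_+\lesssim|y|$.

By (4.1), $\{G,\hat M\}=O(t^{-N}|y|)$. On the other hand,
$$\{G,\hat M\}=M_1^y-M_1+\frac{iy}{2\sqrt3}\{p\hat M,\hat M\}+O(y^2+t^{-N}|y|).$$
Dividing by $y$ and letting $y\to0$ gives $u=-\frac12\{p\hat M,\hat M\}+O(t^{-N})$.

Finally, $P_0-p=(p^3-3p)/2$ commutes with $\mathbf W$. By (4.1), replacing $p$ by $P_0$ costs $O(t^{-N})$. ∎

## 5. Approximate solutions

### 5.1 Geometry and scales

Put $\Delta=|1-\zeta^2|$, $s=(\Delta+t^{-2/3})^{1/2}$ and $\sigma_a=\sigma(\theta_a)$. Elementary trigonometry gives
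$$|p_j'||p_j^2-1|=2|\sin3\theta|\asymp\sigma,\qquad|P_0(p_j)p_j'|\lesssim\sigma,\tag{5.1}$$
$$|p_j(\theta)-p_l(\tilde\theta)|\gtrsim\big(|p_j'(\theta)|+|p_l'(\tilde\theta)|\big)\cdot\begin{cases}|\theta-\tilde\theta|,&j=l,\\ \sigma(\theta)+\sigma(\tilde\theta),&j\ne l.\end{cases}\tag{5.2}$$

Each root $\varpi$ of the quadratic in (2.3) satisfies $\Delta=|\varpi^2-1||4-\varpi^2|/\varpi^2$. At a stationary point, therefore, $\Delta\asymp\sigma_a|p_n'(\theta_a)|$, and
$$\sigma_a^2\lesssim\Delta\lesssim\sigma_a,\qquad\Phi''(\theta_a)\asymp t\Delta/\sigma_a .\tag{5.3}$$

Two stationary points never coincide, because the values of $p^3-3p$ at the two roots differ by $(\varpi_+-\varpi_-)(\zeta^2-1)$. As $\Delta\to0$, one of them has $\sigma_a\asymp\Delta^{1/2}$ and the other has $\sigma_a\asymp\Delta$. Hence $|\theta_1-\theta_2|\gtrsim\sigma_1+\sigma_2$. For $|\zeta|>1$, the single stationary point has $\sigma_a\asymp\Delta$.

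Suppose $0<\lambda\le1$ and $|\theta-\theta_a|\ge\lambda(\sigma+\sigma_a)$ for each stationary point of the pair $\{j,l\}$. Then
$$|\varphi_j'-\varphi_l'|\gtrsim\lambda t(\sigma^2+\Delta).\tag{5.4}$$
Indeed, the left side is $\gtrsim t\min_\pm|p_n-\varpi_\pm|$. For a root that gives a stationary point, use (5.2) and $\Delta\asymp\sigma_a|p_n'(\theta_a)|$. Any other root has $|\varpi|\ge2$ or $\varpi=\pm1$, and then $|p_n-\varpi|\gtrsim\sigma^2+\Delta$ directly.

By Lemma 2(b), $\nu\lesssim\log(1/\sigma_a)$ always, and $\nu\lesssim\sigma_a$ if $j$ or $l$ is the edge index. Using (5.1) and (5.3), we get
$$\nu\Big|\frac{p_j'}{p_l'}\Big|^{\pm1}\lesssim\log\frac1{\sigma_a},\qquad|\xi_ac_a|\lesssim\sigma_a\Big(\frac{\log(1/\sigma_a)}{\Phi''}\Big)^{1/2}\lesssim\Big(\frac{\sigma_a\log(1/\sigma_a)}t\Big)^{1/2}.\tag{5.5}$$

Fix $\gamma<1/100$ and put $\tau=t^{-\gamma}$. Among the three numbers $\tau^{-3}/(ts^2)$, $\tau^{-6}/(ts^2)$, $\tau^{-9}/(ts^2)$, choose $\varepsilon$ so that no $\sigma_a$ lies in $(\varepsilon/2,\,2\varepsilon/\tau^2)$. Then
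$$t\sigma(\sigma^2+\Delta)\gtrsim\tau^{-3}\quad\text{for }\sigma\ge\varepsilon .\tag{5.6}$$

Call $\theta_a$ *active* if $\sigma_a\ge2\varepsilon/\tau^2$. In that case $s^2\asymp\Delta$, and we put $\eta_a=(\varepsilon/\sigma_a)^{1/2}\le\tau$. Let $Z=\{\theta\in\Theta:\sigma\le\varepsilon/\tau^2\}$.

We write $A\preceq B$ if $|A|\lesssim t^{C\gamma}B$ with an absolute constant $C$. Thus $\varepsilon\preceq1/(ts^2)\le s$. The construction below depends on a large integer $K$. A quantity is *negligible* if it is $O(t^{C-cK})$ with $C$ and $c>0$ independent of $K$.

### 5.2 Factorization

We first make the data analytic. Extend $(W_{jl}|p_l'|)$ to a Hermitian matrix in $C_c^\infty(\mathbb R)$, and cut off its Fourier transform smoothly and evenly at frequency $\tau^{-1/2}$. This changes it by $O(t^{-\infty})$ in every $C^N$ norm. The new matrix is entire, with bounded derivatives on $|\operatorname{Im}\theta|\le\tau^{1/2}$.

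The original principal minors vanish to finite order at the endpoints. By Taylor's formula, on the region $\{\sigma\ge\varepsilon,\ |\operatorname{Im}\theta|\le\tau^{1/2}\sigma\}$ each new minor is therefore $1+O(\tau^{1/2})$ times the original minor at $\operatorname{Re}\theta$.

In the construction we use this analytic $W$ on $\sigma\ge\varepsilon$, which changes residuals negligibly. On $\sigma<\varepsilon$ we reset $d=1$. The effect on $c_a$ is estimated in §6.

Define
$$\delta(p)=\exp\Big(\frac i{2\pi}\int_I\frac{\log d(q)}{q-p}\,dq\Big).$$
Then $\delta_-=d\,\delta_+$, $\delta_+=d^{-1/2}e^{i\mathcal H}$, $\delta\delta^*=1$ and $|\delta|^{\pm1}\le t^C$.

Give row vectors the inner product $\langle\cdot,\cdot\rangle_W$ with matrix $(W_{jl}|p_l'|)$. Let $a_j$ be the basis vector $e_j$ minus its orthogonal projection on $\operatorname{span}\{e_l:l\in S_j\}$. Put
$$a_j^+=a_j,\qquad a_j^-=a_jW,\qquad A_j=\delta_+(p_j)e^{i\varphi_j}a_j .$$
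Then $a^+_{jj}=1$, $a^-_{jj}=d(p_j)$ and $|A_j|_W^2=|p_j'|$.

For $l\ne j$, the entry $a^+_{jl}$ vanishes unless $l\in S_j$, and $a^-_{jl}$ vanishes unless $l\notin S_j$. Consequently,
$$a^\pm_{jl}\,e^{i(\varphi_j-\varphi_l)}\ \text{ decays when continued into }\pm\operatorname{Im}p_l>0.\tag{5.7}$$

### 5.3 The local model

Let $\theta_a$ be active. Let $D_a\subset D_a^*$ be the discs about $\theta_a$ of radii $\tau\sigma_a$ and $\tau^{1/2}\sigma_a/2$. Define a conformal coordinate $z$ on $D_a^*$ by $\Phi=\Phi(\theta_a)+z^2/2$ and $z'>0$. On the annulus $\tau\sigma_a/2\le|\theta-\theta_a|\le\tau\sigma_a$,
$$|z|^2\asymp\tau^2t\Delta\sigma_a,\qquad|z|^{-1}\lesssim\tau^{1/2}\eta_a .\tag{5.8}$$
Regard $\hat W,\nu,\kappa$ as analytic functions on $D_a^*$. There $\nu=O(\log t)$ and $\operatorname{Im}\nu=o(1)$.

On the real diameter, $l\in S_j$ exactly when $o_lz>0$, and $j\in S_l$ exactly when $o_jz<0$. Each of these events multiplies the corresponding value of $d$ by $e^{-2\pi\nu}$. Hence
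$$\mathcal H(p_j)=\kappa\log|z|+\psi_j,\qquad\mathcal H(p_l)=-\kappa\log|z|+\psi_l,$$
with $\psi_j,\psi_l$ analytic on $D_a^*$. The bound on $\delta$ shows that $e^{\pm i\psi_j}$ and $e^{\pm i\psi_l}$ are $O(t^C)$ there. Put $\Omega=\Phi(\theta_a)+\psi_j-\psi_l$.

Let $\mathbf f_j$ be $e_j$, minus its projection on $e_n$ if $n\in S_j$, divided by $\hat W_{jj}^{1/2}$. Define $\mathbf f_l$ likewise, and put
$$(g,\tilde g)=(\hat W_{jl},\hat W_{lj})\big/(\hat W_{jj}\hat W_{ll})^{1/2},\qquad g\tilde g=1-e^{-2\pi\nu}.$$
Then $d(p_j)^{-1/2}a_j$ equals $\mathbf f_j$ if $l\notin S_j$, and equals $e^{\pi\nu}(\mathbf f_j-g\mathbf f_l)$ otherwise. The same holds with $j,l$ interchanged and $\tilde g$ in place of $g$.

Put $J=\operatorname{diag}(1,-1)$. Checking the three cases $(o_j,o_l)=(1,1),(1,-1),(-1,1)$ gives
$$\binom{A_j}{A_l}=e^{i(\varphi_j+\varphi_l)/2}|z|^{i\kappa J}e^{iz^2J/4}\begin{cases}B,&z>0,\\TB,&z<0,\end{cases}\qquad T=\begin{pmatrix}e^{-\pi\kappa}&b\\\tilde b&e^{-\pi\kappa}\end{pmatrix}.\tag{5.9}$$
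Here $B$ is an analytic $2\times3$ matrix, $\det T=1$, and
$$b=o_l\,e^{\pi(\nu-\kappa)/2+i\Omega}g,\qquad\tilde b=-o_j\,e^{\pi(\nu-\kappa)/2-i\Omega}\tilde g .$$

Set $z_\pm=e^{\pm i\pi/4}z$ and
$$\beta=\frac{b\,e^{\pi\kappa/2-i\pi/4}\,\Gamma(1+i\kappa)}{\sqrt{2\pi}},\qquad\tilde\beta=\frac{\tilde b\,e^{\pi\kappa/2+i\pi/4}\,\Gamma(1-i\kappa)}{\sqrt{2\pi}},$$
$$\Psi(z)=e^{-\pi\kappa/4}\begin{pmatrix}\mathsf D_{i\kappa}(z_-)&\beta e^{i\pi/4}\mathsf D_{-i\kappa-1}(z_+)\\\tilde\beta e^{-i\pi/4}\mathsf D_{i\kappa-1}(z_-)&\mathsf D_{-i\kappa}(z_+)\end{pmatrix}.$$
Here $\mathsf D_\mu$ is the parabolic cylinder function. The connection formulas [15, 9.248]
$$\mathsf D_\mu(y)=e^{\pm i\pi\mu}\mathsf D_\mu(-y)+\frac{\sqrt{2\pi}}{\Gamma(-\mu)}e^{\pm i\pi(\mu+1)/2}\mathsf D_{-\mu-1}(\mp iy)$$
give, for fixed parameters,
$$\Psi(z)=J\Psi(-z)J\,T.\tag{5.10}$$

The large-argument expansion of $\mathsf D_\mu$ gives
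$$\Psi(z)=\big(Y+O(t^C|z|^{-K})\big)z^{i\kappa J}e^{iz^2J/4}.\tag{5.11}$$
This holds for the first column when $\arg z\in[-\frac\pi4,\frac{3\pi}4]$, and for the second when $\arg z\in[-\frac{3\pi}4,\frac\pi4]$. The truncated series is
$$Y=\mathbb 1+\frac1z\begin{pmatrix}0&\beta\\\tilde\beta&0\end{pmatrix}+\frac{-\kappa+i\kappa^2J}{2z^2}+\cdots,\qquad JY(-z)J=Y(z).$$
Its coefficients are polynomials in $\kappa$, multiplied off the diagonal by $\beta$ or $\tilde\beta$.

To see that the error in (5.11) is uniform, use
$$\mathsf D_\mu(y)=\frac{e^{-y^2/4}}{\Gamma(-\mu)}\int_0^\infty v^{-\mu-1}e^{-yv-v^2/2}\,dv .$$
For $|\arg y|\le\pi/2$, rotate the path to $\arg v=-\frac12\arg y$, expand $e^{-v^2/2}$ with remainder, and continue analytically in $\mu$. The loss is $O_K(e^{C|\mu|})=O_K(t^C)$.

On the real diameter, Hermitian symmetry gives
$$p_j'\tilde\beta=-p_l'\bar\beta,\qquad|\beta|^2=\kappa p_j'/p_l',\qquad|\tilde\beta|^2=\kappa p_l'/p_j'.\tag{5.12}$$
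So $\beta,\tilde\beta=O(\sqrt{\log t})$ there, as in (5.5). They are $O(t^C)$ on $D_a^*$. Seen from $D_a$, the boundary arc of each half of $D_a^*$ has harmonic measure $O(\tau^{1/2})$. The two-constants theorem therefore extends the bound $O(\sqrt{\log t})$ to $D_a$.

By (5.8), the term of order $z^{-r}$ in $Y$ is thus $O(\eta_a^r)$ on the annulus. By (5.12), the same holds for its action on row vectors $(H_j,H_l)$ in the *weighted norm* $\max(|p_j'H_j|,|p_l'H_l|)$.

Finally, the definitions give
$$\operatorname*{Res}_{p_l=q_a^-}\ \beta/z=c_a,\qquad\operatorname*{Res}_{p_j=q_a^+}\ \tilde\beta/z=-\bar c_a.\tag{5.13}$$

### 5.4 A rational correction

Let $P\in\{1,p,p^2,P_0\}$. Start with $R^{(0)}=P$ and $H_a^{(0)}=(P(p_j),P(p_l))$.

Let $R^{(r+1)}$ be the sum, over active $a$, of the principal parts of the two entries of $H_a^{(r)}(Y-\mathbb 1)$, regarded as functions of $p$ near $q_a^+$ and $q_a^-$ respectively. Put
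$$H_a^{(r+1)}=\big(R^{(r+1)}(p_j),R^{(r+1)}(p_l)\big)-H_a^{(r)}(Y-\mathbb 1),$$
which is analytic on $D_a$. Finally set $R=\sum_{r\le K}R^{(r)}$ and $H_a=\sum_{r\le K}H_a^{(r)}$.

Let $h_a^{(r)}$ be the supremum of $H_a^{(r)}$ on $D_a$, in either the plain or the weighted norm. Cauchy's estimates and (5.2) give
$$h_a^{(r+1)}\lesssim\sum_b\frac{\sigma_b}{\sigma_a+\sigma_b}\,\eta_b\,h_b^{(r)} .$$
In the same norm they bound $R^{(r+1)}$ on $Z$ by $C\sum_b\eta_bh_b^{(r)}$. In the plain norm they bound it on $|p|=3$ by $C\sum_b\sigma_b\eta_bh_b^{(r)}$.

Now $\eta_b\le\tau$, $\sigma_b\eta_b\lesssim(\varepsilon s)^{1/2}$ and $\sigma_b\eta_b/(\sigma_a+\sigma_b)\le\eta_a$. For $P=P_0$, the weighted norm $h_b^{(0)}$ is $O(\sigma_b)$ by (5.1). We conclude:

- **(R1)** $H_aY-(R(p_j),R(p_l))=H_a^{(K)}(Y-\mathbb 1)$ is negligible on the annulus.
- **(R2)** $R=O(1)$ on $Z$, and $R-P=O((\varepsilon s)^{1/2})$ on $|p|=3$.
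- **(R3)** If $P=1$, then $H_a=(1,1)+O(\eta_a)$.
- **(R4)** If $P=P_0$, then $R\preceq(\varepsilon s)^{1/2}$ on the colliding branches over $Z$.

### 5.5 Gluing

**Proposition 6.** For each $P$ above there is $N^P\in\mathcal A$, with the same leading term at infinity as $P$, such that $N^P-R\delta$ is negligible on $|p|=3$ and $\|N_+^P\|_+\le t^C$. Moreover,
$$\|\rho N^P\|_-\preceq\varepsilon^{1/2},\qquad\langle\rho N^1,N^P_+\rangle\preceq\varepsilon .$$
For $P=P_0$, both bounds hold with an additional factor $(\varepsilon s)^{1/2}$.

*Proof.* **Cutoffs.** Let $X(y)=1-\big(1-(y/(1+y))^K\big)^K$. On $|\arg y|\le2\pi/3$ this function is bounded, with $X=O(|y|^K)$ and $1-X=O(|y|^{-K})$. Define
$$\chi(p)=C_0\prod_\pm X\Big(\frac\tau\varepsilon\,\frac{p\pm1}{\sqrt{p^2-4}}\Big),\qquad\chi^\sharp(p)=X\Big(\frac{\tau^2}{\varepsilon^2}(4-p^2)\Big),$$
where $C_0$ makes $\chi(\infty)=1$.

The functions $(p\pm1)/\sqrt{p^2-4}$ are convex combinations of $((p+2)/(p-2))^{1/2}$ and its reciprocal. They therefore have positive real part off $I$, so $\chi$ is bounded and analytic there. Up to negligible errors:

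- $\chi=\chi^\sharp=1$ for $\sigma\ge\varepsilon/\tau^2$, and $\chi=1$ on $|p|=3$;
- over $Z$, $\chi=1$ on the edge branch and $\chi^\sharp=1$ on the colliding branches;
- $\chi\chi^\sharp=0$ for $\sigma\le2\varepsilon$.

Let $h(\theta)$ be a smooth cutoff supported in $\{\sigma\ge\varepsilon,\ |\operatorname{Im}\theta|\le\tau\sigma/10\}$ and equal to 1 on $\{\sigma\ge2\varepsilon,\ |\operatorname{Im}\theta|\le\tau\sigma/20\}$, with gradient $O(t^C)$.

**Outer function.** Outside the images of the discs $|\theta-\theta_a|<\tau\sigma_a/2$, set $N^{\rm out}=\chi R\delta+\mathcal E$, where
$$\mathcal E(p_l)=h\sum_{j\ne l}(\chi_\pm\chi^\sharp R\delta_+)(p_j)\,a_{jl}^\pm\,e^{i(\varphi_j-\varphi_l)},\qquad\pm\operatorname{Im}p_l>0,$$
and $\mathcal E=0$ elsewhere. All factors other than $h$ are continued analytically from $\operatorname{Re}\theta$.

On this support, (5.4) holds with $\lambda\asymp\tau$. Together with (5.7) and $\varphi_j'''=O(t)$, it bounds each exponential that occurs by
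$$\exp\big(-c\tau t(\sigma^2+\Delta)|\operatorname{Im}\theta|\big).$$
Where $\nabla h\ne0$, either $\sigma\le2\varepsilon$, or this bound is at most $e^{-c/\tau}$ by (5.6). Hence $\bar\partial N^{\rm out}$ is negligible.

**Inner function.** On $D_a$ put
$$\Xi=e^{i(\varphi_j+\varphi_l)/2}H_a\Psi(z)B+R(p_n)A_n .$$
This row vector is analytic, since $S_n$ does not change at $\theta_a$. On each branch, let $N^{\rm in}e^{i\varphi}$ be the corresponding entry of $\Xi$ if $\operatorname{Im}p>0$, and of $\Xi W$ if $\operatorname{Im}p<0$. Then $N^{\rm in}$ satisfies the jump relation exactly.

We claim that $N^{\rm in}-N^{\rm out}$ is negligible on the annulus. By (5.2) and (5.4), the phase derivatives of the two pairs containing $n$ are $\gtrsim t\Delta$ on $D_a$, and they vary there by a factor $1+O(\tau)$.

*Where $|\operatorname{Im}z|\le|\operatorname{Re}z|$.* Formulas (5.9)–(5.11) and (R1) reproduce the outer formula with $h=1$. Its oscillating terms are negligible wherever $h\ne1$.

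*Where $|\operatorname{Im}z|\ge|\operatorname{Re}z|$, on branch $j$.* Here $\mathcal E=0$. By (5.7), the coefficient $a_{lj}^\pm$ vanishes on the right of $\theta_a$ when $\operatorname{Im}z>0$, and on the left when $\operatorname{Im}z<0$. Use the representation (5.9) from that side. Only the first column of $\Psi(z)$, respectively $\Psi(-z)$, then occurs, and (5.11) applies to it. The result is $R\delta$ up to a negligible error. Branch $l$ is treated in the same way, with the second column.

*Where $|\operatorname{Im}z|\ge|\operatorname{Re}z|$, on branch $n$.* Formulas (5.10) and (5.11) give $|\Psi|\le t^Ce^{|z|^2/4}$. By (5.8), this is dominated by the decay $e^{-c\tau t\Delta\sigma_a}$ supplied by (5.7). The same decay disposes of the off-diagonal entries of $A_n$. This proves the claim.

Glue $N^{\rm in}$ and $N^{\rm out}$ with a radial cutoff in $\theta$ on the annulus, and call the result $N_0$. Then $\bar\partial N_0/w$ is negligible and compactly supported. Subtracting $w$ times its Cauchy transform from $N_0$ gives $N^P\in\mathcal A$. This correction changes the residual negligibly, so the residual is negligible outside $Z$.

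**The residual on $Z$.** For fixed $\theta$, form the row vectors of values of $N^P_+e^{i\varphi}$ and of $(\rho N^P)e^{i\varphi}$. Measure the first in $|\cdot|_W$ and the second in the dual norm $|\cdot\,W^{-1}|_W$. Integrating their squares in $\theta$ gives $\|\cdot\|_+^2$ and $\|\cdot\|_-^2$. We ignore negligible terms.

A colliding index $j$ contributes $(R\chi_+)(p_j)A_j$ to the first vector and $(R(\chi_+-\chi_-))(p_j)A_jW$ to the second. Both contributions have norm $O(|R(p_j)|)$. For $\sigma\le2\varepsilon$ they are negligible, because $\chi=O((\tau\sigma/\varepsilon)^K)$.

The edge index contributes $(R\delta_+e^{i\varphi})(p_\star)=O(1)$ times, respectively,
$$e_\star+h\chi^\sharp(a_\star-e_\star)\qquad\text{and}\qquad(1-h\chi^\sharp)(e_\star W-d\,e_\star).$$
By Lemma 2(b), every orthogonal projection of $e_\star$ on a span of colliding basis vectors has norm $O(\sigma)$. In particular $|a_\star-e_\star|_W=O(\sigma)$. The squared dual norm of $e_\star W-d\,e_\star$ is
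$$|p_\star'|\big(W_{\star\star}-2d+d^2(W^{-1})_{\star\star}\big)=O(\sigma^2).$$

Also, $\langle A_j,e_\star\rangle_W=O(\sigma)$ for colliding $j$. Indeed, this product vanishes if $\star\in S_j$, and otherwise $A_j$ lies in the span of the colliding basis vectors.

Let $L$ be the supremum of $\sigma+|R(p_j)|$ over $Z$ and colliding $j$. We have shown that
$$\|\rho N^P\|_-\lesssim|Z|^{1/2}L,\qquad|\langle\rho N^1,N^P_+\rangle|\lesssim|Z|\,L .$$
Since $|Z|\preceq\varepsilon\preceq(\varepsilon s)^{1/2}$, (R2) and (R4) complete the proof. ∎

## 6. Proof of Theorem 1

Choose $K$ so large that all negligible quantities are $O(t^{-10})$. From now on, $N=N^1$, and $R$ and $H_a=(H_j,H_l)$ are those for $P=1$.

**Step 1: comparison with the true solution.** Let $G=\hat M-N=\sum_{r\ge1}G_rp^{-r}$. Lemma 4 and Propositions 5 and 6 give $\|G_+\|_+\preceq\varepsilon^{1/2}$. Then (4.1) gives
$$\{G,N^P\}\preceq\varepsilon\quad(P=1,p,p^2),\qquad\{G,N^{P_0}\}\preceq\varepsilon^{3/2}s^{1/2}.$$
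The first three relations form a triangular system for $G_1,G_2,G_3$, with bounded coefficients and unit diagonal. Hence $G_1,G_2,G_3\preceq\varepsilon$.

By (R2), the function $P_0N-N^{P_0}$ is $O((\varepsilon s)^{1/2})$ on $|p|=3$, and it grows at most quadratically. Therefore $\{G,P_0N\}\preceq\varepsilon^{3/2}s^{1/2}$. Also $\{P_0G,G\}\preceq\varepsilon^2$. Proposition 5 and $\delta\delta^*=1$ now give
$$u+\tfrac12\{P_0R,R\}\preceq\varepsilon^{3/2}s^{1/2}.\tag{6.1}$$

**Step 2: residues.** By (R1), up to a negligible error,
$$\{P_0R,R\}=\sum_{a\ \rm active}\frac1{2\pi i}\oint_{\partial D_a}\sum_{r\in\{j,l\}}P_0(p_r)\,p_r'\,(H_aY)_r\,(H_aY)_r^*\,d\theta .$$
Expand $Y$, and use (5.12), (5.13) and $P_0(p_j)-P_0(p_l)=p_j-p_l$. The contribution of $a$ to $-\frac12\{P_0R,R\}$ is
$$\xi_a\operatorname{Re}\big(c_aH_j(\theta_a)\overline{H_l(\theta_a)}\big)+\frac12\operatorname*{Res}_{\theta_a}\frac{\kappa(p_j-p_l)(p_j'H_jH_j^*-p_l'H_lH_l^*)}{z^2}+O(\sigma_a^2\eta_a^3).\tag{6.2}$$
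Estimating the integrals by (5.1) and (R3) shows that $\xi_ac_a=O(\sigma_a^2\eta_a)$, and that (6.2) equals
$$\xi_a\operatorname{Re}c_a+O(\sigma_a^2\eta_a^2)=\xi_a\operatorname{Re}c_a+O(\varepsilon s).$$

So far $c_a$ has been computed from the modified data of §5.2. The analytic approximation changes it negligibly. By (5.2), resetting $d$ on $\sigma<\varepsilon$ changes $\alpha_a$ by $O(\varepsilon\log t/\sigma_a)$. The resulting change in $\xi_ac_a$ is $\preceq\varepsilon\sigma_a\eta_a\lesssim\varepsilon^{3/2}s^{1/2}$.

**Step 3: part (a).** By (5.5), an inactive stationary point contributes $\preceq(\varepsilon/t)^{1/2}\preceq1/(ts)$ to $U_1$. Combining this with Steps 1 and 2 gives
$$u-U_1\preceq1/(ts).$$
Since $\gamma$ is arbitrarily small, this is the asserted estimate. Also, (5.5) gives $U_1=O(t^{-1/2})$ uniformly. This proves (a).

**Step 4: part (b).** Now $s\asymp\sigma_a\asymp1$, $\varepsilon\preceq1/t$, and all stationary points are active. The errors in (6.1) and (6.2) are therefore $\preceq t^{-3/2}$. Put
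$$\Lambda(p)=\sum_b\Big(\frac{c_b}{p-q_b^-}-\frac{\bar c_b}{p-q_b^+}\Big),$$
and let $\Lambda^\circ$ denote its value at a pole with the singular term omitted. Let $\mu_j$ and $\mu_l$ be the constant terms in the Laurent expansions of $\tilde\beta/z$ and $\beta/z$ in the variables $p_j$ and $p_l$. The recursion of §5.4 gives
$$H_j(\theta_a)=1+\Lambda^\circ(q_a^+)-\mu_j+O(\varepsilon),\qquad H_l(\theta_a)=1+\Lambda^\circ(q_a^-)-\mu_l+O(\varepsilon).$$

In (6.2), the terms containing $\Lambda^\circ$ contribute
$$\sum_a\xi_a\operatorname{Re}\Big(c_a\big(\Lambda^\circ(q_a^+)+\overline{\Lambda^\circ(q_a^-)}\big)\Big).$$
The terms $b=a$ give $2\operatorname{Re}(c_a^2)$. The terms $b\neq a$, put over common denominators, give the last two terms of $U_2$.

By (5.12) and (5.13),
$$2\operatorname{Re}(c_a\bar\mu_l)=\operatorname*{Res}_{\theta_a}\frac{\kappa p_j'}{z^2},\qquad-2\operatorname{Re}(c_a\mu_j)=\operatorname*{Res}_{\theta_a}\frac{\kappa p_l'}{z^2}.$$
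In the second term of (6.2) we may replace $H_a$ by $(1,1)$, at a cost $O(\varepsilon^{3/2})$. That term and the $\mu$-terms then add up to
$$\frac12\operatorname*{Res}_{\theta_a}\frac{\kappa(p_j-p_l-\xi_a)(p_j'-p_l')}{z^2}=\frac{\kappa(p_j'-p_l')^2}{2\Phi''}.\tag{6.3}$$

Write $p_n(\theta_a)=2\cos\vartheta$. Then
$$\xi_a^2=12\sin^2\vartheta,\quad(p_j'-p_l')^2=12\cos^2\vartheta,\quad p_j'p_l'=1-4\cos^2\vartheta,\quad\zeta=\frac{\cos2\vartheta}{\cos\vartheta}.$$
It follows that $(\zeta^2-1)(p_j'-p_l')^2=\xi_a^2p_j'p_l'$. Since $|c_a|^2=\kappa p_j'p_l'/\Phi''$, (6.3) equals $\xi_a^2|c_a|^2/(2(\zeta^2-1))$, which is the remaining term of $U_2$. This proves (b). ∎
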